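\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Nash's Theorem Fails for Polynomial-Time Players\\ in a Fixed Finite Game Unless $\BPP=\EXP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

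\begin{document}
\maketitle

\begin{abstract}
We determine exactly when Nash's existence theorem holds for players whose strategies and deviations run in probabilistic polynomial time. We construct a two-player Bayesian game with two actions per player and a fixed finite payoff table; only the players' signals grow with the input length. For some constant $\epsilon>0$, the following are equivalent: this game has a computational $\epsilon$-Nash equilibrium; every computational extensive-form game has a computational Nash equilibrium; the exponential-time analogue of $\PPAD$ collapses to $\BPP$. Thus, unless $\BPP=\EXP$, the game has no such equilibrium, while an unconditional counterexample would prove $\BPP\ne\NEXP$. The game involves no cryptography and no arms race: a player can nearly best respond to any machine by running it a constant number of times. Our main tool is a way of forcing every approximate equilibrium to encode an exponentially long computation, using the error-correcting code spanned by the minors of a matrix.
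\end{abstract}

\section{Introduction}

Nash's theorem \cite{Nash} guarantees that every finite game has an equilibrium. It places no limit on what the players can compute. In cryptography, and in much of the work on bounded rationality, a strategy is a probabilistic polynomial-time (PPT) Turing machine, and so is a deviation \cite{DHR}. When does an equilibrium still exist?

This question was raised by Katz \cite{Katz}. Halpern, Pass, and Seeman \cite{HPS} (HPS) modeled a computational game as a sequence of growing games, and proved that it has a computational Nash equilibrium (NE) if it \emph{represents} a single finite game. Halpern, Pass, and Reichman \cite{HPR} (HPR) showed that some condition is needed. Assuming exponentially hard one-way functions, they built a zero-sum game, with exponentially many actions, that is won by the player who solves more puzzles. However much time one player spends, the other gains by spending more.

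These results suggest that equilibria are destroyed by arms races, and that a game with fixed finite payoffs and no puzzles should be safe. Consider, for example, a game of the following kind. Nature selects one of finitely many $2\times2$ payoff matrices and gives each player a private signal of length polynomial in $n$. Each player then chooses $0$ or $1$. Given her signal, a player can efficiently list all the moves of nature that are consistent with it, and there are only constantly many. So she knows her exact posterior, and she can nearly best respond to her opponent's machine by running it a few times. Unlimited computing power would hardly help her against any fixed opponent. We show that even such a game can be far from having an equilibrium, and that one such game decides the existence question for all computational games.

\paragraph{Our contributions.}
Our main result, Theorem~\ref{thm:main}, gives a game $\G^*$ of the kind just described and a constant $\epsilon^*>0$ for which the following are equivalent:
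\begin{itemize}
\item[(a)] $\G^*$ has a computational $\epsilon^*$-NE;
\item[(b)] every computational extensive-form game, with any fixed number of players, has a computational NE;
\item[(c)] exponential $\PPAD$ collapses to $\BPP$.
\end{itemize}
Statement (c) is defined in Section~\ref{sec:ppad}. It implies $\EXP=\BPP$ and follows from $\NEXP=\BPP$. So $\G^*$ has no computational $\epsilon^*$-NE if $\BPP\neq\EXP$, and some hypothesis is unavoidable short of a proof that $\BPP\ne\NEXP$. The hypothesis $\BPP\ne\EXP$ is very weak. It holds if one-way functions exist, and it also holds if $\mathsf P=\mathsf{NP}$.

It is well known that equilibria can be hard to compute, and for succinct zero-sum games even $\EXP$-hard \cite{FKS}. As HPR point out, this does not rule out a computational NE, since profitable deviations may be just as hard to find. Rubinstein \cite{Rub15} proved $\PPAD$-hardness for Bayesian games in which \emph{every} type must nearly best respond. That does not suffice either. Utilities are averaged over exponentially many signals, so an $\epsilon$-NE may be arbitrary on a constant fraction of them. We need a hard computation that survives such errors. The phenomenon we obtain is a computational relative of an example of Simon and Tomkowicz \cite{ST}, a Bayesian game with a continuum of types and no measurable approximate equilibrium.

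In Section~\ref{sec:signal}, we define our games and reduce their design to that of systems of equations. In Section~\ref{sec:computing}, we show that these systems can force all their approximate solutions to encode a solution of an exponentially large $\PPAD$ instance. This is a succinct counterpart of the ``PCP for $\PPAD$'' conjectured by Babichenko, Papadimitriou, and Rubinstein \cite{BPR}, a proof of which was recently announced by OpenAI \cite{OpenAI}. The announced theorem gives a reduction of quasilinear size, with construction and decoding in polynomial time. We can afford quasi-polynomial size, but we must compute each piece of the game, and decode each bit of the solution, in time \emph{polylogarithmic} in the size of the instance. We do not know whether the construction of \cite{OpenAI} has these properties, and our proof does not use it. It rests on a code spanned by minors, and on one path-following lemma that is applied three times. In Section~\ref{sec:main}, we deduce the main theorem, and show that moves by nature can be eliminated.

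\section{Preliminaries}

\subsection{Computational games}

We use the model of HPS, with the efficiency conventions spelled out. Like HPR, we allow moves by nature.

\begin{definition}
A \emph{computational game} is a sequence $\G=(G_1,G_2,\ldots)$ of finite extensive-form games with perfect recall and a common set of players. Histories of $G_n$ are encoded by strings of length polynomial in $n$. Given $1^n$ and a history, one can determine in polynomial time whether it is legal, who moves, a label identifying the mover's information set, and, at a terminal history, the (rational) utilities. Nature chooses uniformly among its legal actions.
\end{definition}

A \emph{PPT strategy} is a PPT machine that receives $1^n$, the label of an information set, and the random bits that it has already used, and outputs an action. An illegal output counts as the first legal action. We write $U_i^n$ for player $i$'s expected utility in $G_n$.

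\begin{definition}
A profile $\vec M$ of PPT strategies is a \emph{computational $\epsilon$-NE} if, for every player $i$ and PPT strategy $M_i'$, there is a negligible function $\nu$ such that, for all $n$,
\[U_i^n(M_i',\vec M_{-i})\le U_i^n(\vec M)+\epsilon+\nu(n).\]
A \emph{computational NE} is a computational $0$-NE.
\end{definition}

An \emph{$\epsilon$-NE of $G_n$} has its usual meaning, with no restriction on strategies or deviations.

\subsection{$\PPAD$ at exponential scale}\label{sec:ppad}

A \emph{line graph} is a finite directed graph without loops, with all in- and out-degrees at most $1$, and with a distinguished \emph{origin} that has an outgoing edge and no incoming edge. An \emph{end} is any other vertex with exactly one incident edge. There is always an end. An \emph{End-of-Line instance} consists of circuits $S,P$ that define a line graph on $\{0,1\}^N$ with origin $0^N$, where $v\to w$ is an edge if $v\neq w$, $S(v)=w$, and $P(w)=v$. A search problem is in $\PPAD$ if it reduces in polynomial time to finding an end \cite{Pap}.

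\begin{definition}
An \emph{exponential $\PPAD$ problem} consists of a map from strings $z$ to End-of-Line instances $E_z$, and a map $(z,v)\mapsto g(z,v)\in\{0,1\}^*$ on their vertices, both computable in time $2^{\mathrm{poly}(|z|)}$. The \emph{answers} for $z$ are the strings $g(z,v)$ where $v$ is an end of $E_z$. We say that \emph{exponential $\PPAD$ collapses to $\BPP$} if, for each such problem, one can choose an answer $w_z$ for each $z$ so that the language $\{(z,i,b): \text{$w_z$ has $i$th bit $b$}\}$, with $i$ in binary, is in $\BPP$.
\end{definition}

We use the following known results.
\begin{itemize}
\item[F1.] Finding an end of every instance in a given list of End-of-Line instances is in $\PPAD$, since $\PPAD$ is closed under Turing reductions \cite{BJ}.
\item[F2.] Given an explicit extensive-form game with perfect recall and rational data, and $\delta>0$ in binary, finding a $\delta$-NE in behavior strategies is in $\PPAD$ \cite{Ete}; see also \cite{DFP}.
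\item[F3.] There is a polynomial-time encoding $\mathrm{Enc}$ of $N$-bit strings by binary strings whose length is computable from $N$ in time $\mathrm{polylog}\,N$, with the following property. A randomized algorithm running in time $\mathrm{polylog}\,N$, given $N$, $i$, and oracle access to a string within relative distance $1/100$ of $\mathrm{Enc}(w)$, outputs $w_i$ with probability at least $2/3$ \cite{STV}.
\item[F4.] For every $q$, there are eight explicit affine permutations of $\mathbb Z_q^2$ whose average has $\ell_2$ operator norm at most $5\sqrt2/8<1$ on functions of mean zero (the Margulis--Gabber--Galil expander; see \cite[Section 8]{HLW}).
\item[F5.] If $\NEXP\subseteq\mathsf{P/poly}$, then, for every exponential-time verifier, each accepted input has a witness that is the truth table of a polynomial-size circuit \cite{IKW,Wil}.
\end{itemize}

\begin{lemma}\label{lem:sandwich}
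If $\NEXP=\BPP$, then exponential $\PPAD$ collapses to $\BPP$. If exponential $\PPAD$ collapses to $\BPP$, then $\EXP=\BPP$.
\end{lemma}
\begin{proof}
Suppose that $\NEXP=\BPP$. Since $\BPP\subseteq\mathsf{P/poly}$, F5 shows that we can find an end of $E_z$ in exponential time by trying all small circuits. The bits of the resulting answer form a language in $\EXP=\BPP$. For the second claim, given a language in $\EXP$, let $g(z,v)$ be the bit saying whether $z$ belongs to it.
\end{proof}

\section{Signal Games}\label{sec:signal}

\subsection{Definitions}

\begin{definition}
A \emph{signal game} has two players, a fixed finite set $\Theta$ of states, and fixed utilities $u_1,u_2:\Theta\times\{0,1\}^2\to\mathbb Q$. In $G_n$, nature chooses $e$ uniformly from $\{0,\ldots,K_n-1\}$, where $K_n$ is computable in binary in time $\mathrm{poly}(n)$. The state and the two players' signals are polynomial-time functions of $(1^n,e)$. Each player sees only her own signal and chooses an action in $\{0,1\}$. The game is \emph{transparent} if each signal of each player arises from at most a constant number of values of $e$, and these can be listed in polynomial time.
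\end{definition}

In a transparent game, restricting the deviations to polynomial time makes essentially no difference.

\begin{lemma}\label{lem:br}
In a transparent signal game, for every PPT strategy $M$ and every $\eta>0$, the other player has a PPT strategy that runs $M$ a constant number of times and, in every $G_n$, is within $\eta$ of an unrestricted best response to $M$.
\end{lemma}
\begin{proof}
She lists the values of $e$ consistent with her signal, which are equally likely, and runs $M$ repeatedly on the opponent's signal for each. Constantly many runs estimate the conditional payoff difference between her two actions with expected error at most $\eta$. She plays the action that appears better.
\end{proof}

It is worth noting that, unlike the example of HPR, ours could not be zero-sum.

\begin{proposition}
A transparent zero-sum signal game has a computational $\epsilon$-NE for every $\epsilon>0$.
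\end{proposition}
\begin{proof}
Let both players run online gradient ascent for $T$ rounds, separately at each signal, on their conditional expected payoffs. The average regret at each signal is $O(1/\sqrt T)$ \cite{Zin}, and hence so is each player's overall average regret. As the game is zero-sum, the time averages form an $O(1/\sqrt T)$-NE of $G_n$. Call two signals adjacent if they can occur together. The play at a signal depends only on the signals within $T$ steps of it, so for constant $T$ it is computable in polynomial time.
\end{proof}

\subsection{Systems of equations as signal games}

It is easier to design equations than games. Fix a prime $p>10^4$, let $\F=\F_p$, and let $\M=\F^{m\times m}$, where $m\geq2$ is even. The objects below are families indexed by a \emph{parameter} $(m,z)$, where $z$ is a string. ``Constant'' and ``fixed'' mean independent of the parameter. ``Efficient'' means computable in time polynomial in $m+|z|$, given the parameter. A permutation is efficient if both it and its inverse are.

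A \emph{table} is a function $y:\M^r\to\Delta(\Sigma)$, where $r\ge0$ is a constant and $\Delta(\Sigma)$ is the set of distributions on a fixed finite alphabet $\Sigma$. We identify a symbol with its point mass, and $[0,1]$ with $\Delta(\{0,1\})$. Thus, a number in $[0,1]$ is a table with $r=0$. Let $\dist(y,y')$ be the total variation distance between $y(\omega)$ and $y'(\omega)$, averaged over uniform $\omega$. Convex combinations of tables are pointwise mixtures.

\begin{definition}
A \emph{system} has a fixed number of variables, each ranging over tables with a given $r$ and $\Sigma$. Some variables are inputs. Each other variable $y$ has one equation, of one of the following forms:
\begin{itemize}
\item[S1.] $y(\omega)=\chi(\omega)$, where $\chi:\M^r\to\Sigma$ is efficient;
\item[S2.] $y(\omega)=\varphi(y_1(\omega),\ldots,y_q(\omega))$, where $\varphi$ is a fixed continuous function;
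\item[S3.] $y(\omega)=y'(\omega')$, where $\omega'$ consists of the first $r'\le r$ coordinates of $\pi(\omega)$, and $\pi$ is an efficient permutation of $\M^r$;
\item[S4.] $y(\omega)=\E_{\omega'}\,y'(\omega,\omega')$, where $\omega'$ is uniform.
\end{itemize}
The equations may be cyclic. An \emph{$\eta$-solution} is an assignment under which the two sides of each equation are at distance at most $\eta$.
\end{definition}

Each right-hand side is uniformly continuous with respect to $\dist$, with a modulus independent of the parameter. (For S2, use Markov's inequality; S3 and S4 do not increase distances.) Hence, by taking the constant $\eta$ small, we can make any acyclic part of a system compute its value to any desired constant accuracy. We use this repeatedly.

\begin{lemma}\label{lem:game}
Let $\Sys$ be a system without inputs, with parameter $(m(n),1^n)$ for a polynomial $m$. Let $y_1:\M\to[0,1]$ be one of its variables, and let $\eta>0$. There are a transparent signal game and constants $r^*\ge1$ and $\epsilon>0$ with the following property. Player 1 has a signal $(1,\omega)$ for each $\omega=(\omega_1,\ldots,\omega_{r^*})\in\M^{r^*}$, and for every $n$ and every $\epsilon$-NE of $G_n$, there is an $\eta$-solution of $\Sys$ such that
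\[\E_\omega\big|\Pr[\text{player 1 plays $1$ on signal $(1,\omega)$}]-y_1(\omega_1)\big|\le\eta.\]
\end{lemma}
\begin{proof}
We simplify the system in three steps. At each step, a sufficiently accurate solution of the new system yields a solution of the old one of any prescribed constant accuracy, with $y_1$ changed arbitrarily little.

First, put all the variables on a common domain $\Omega=\M^{r^*}$. Let $\E_{>r}$ denote averaging over all but the first $r$ coordinates. Extend permutations by the identity, and apply $\E_{>r}$ to the right-hand side of the equation of each variable whose domain was $\M^r$, using an auxiliary variable. In an $\eta'$-solution, each such $y$ is within $2\eta'$ of $\E_{>r}y$. By uniform continuity, the tables $\E_{>r}y$ approximately solve $\Sys$.

Second, since $m$ is even, $|\M^{r^*-r}|$ is a square. Taking a fixed power of the operator in F4, we approximate $\E_{>r}$ to any constant accuracy, on all tables, by an average over constantly many efficient permutations of $\Omega$. This eliminates S4.

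Third, represent a distribution on $\Sigma$ by $|\Sigma|-1$ variables with values in $[0,1]$, read through a continuous retraction of the cube onto the simplex. Let $\clip(t)=\max(0,\min(1,t))$. Consider circuits whose gates apply $\clip$ to a rational affine function. The functions they compute are closed under maximum and minimum, since $\max(s,t)=\clip(s+\clip(t-s))$ and $\min(s,t)=\clip(s-\clip(s-t))$. They can also approximate any two values in $[0,1]$ at any two distinct points. By the lattice form of the Stone--Weierstrass theorem, they uniformly approximate every continuous map from a cube to $[0,1]$. Replace each $\varphi$ by such circuits.

We now have variables $y_1,\ldots,y_J:\Omega\to[0,1]$ and equations
\[y_j(\omega)=\clip(\ell_j(\omega)),\qquad \ell_j(\omega)=\beta_j(\omega)+\sum_{l=1}^q \alpha_{jl}\,y_{k(j,l)}(\pi_{jl}\omega).\]
Here $J$, $q$, and the rationals $\alpha_{jl}$ are constants, the $\pi_{jl}$ are efficient permutations, and the $\beta_j$ are efficient functions into a fixed finite set of rationals.

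The game adapts a gadget of Daskalakis, Goldberg, and Papadimitriou \cite{DGP}. Nature chooses $(j,\omega,l)$ uniformly, with $0\le l\le q$. Player 2's signal is $(j,\omega)$. Denote the players' actions by $a$ and $b$.
\begin{itemize}
\item If $l=0$, player 1's signal is $(j,\omega)$, $u_1=a(2b-1)$, and $u_2=b(\beta_j(\omega)-a)$.
\item If $l\ge1$, player 1's signal is $(k(j,l),\pi_{jl}\omega)$, $u_1=0$, and $u_2=\alpha_{jl}ab$.
\end{itemize}
This is a signal game with state $(j,l,\beta_j(\omega))$. It is transparent because the $\pi_{jl}$ can be inverted efficiently.

Let $y_j(\omega)$ and $x_j(\omega)$ be the probabilities that players 1 and 2 play $1$ on signal $(j,\omega)$. Dropping $j$ and $\omega$ from the notation, the expected utilities are $\E[y(2x-1)]/(q+1)$ and $\E[x(\ell-y)]/(q+1)$. So, in an $\epsilon$-NE, the nonnegative quantities
\[R_1=(2x-1)_+-y(2x-1),\qquad R_2=(\ell-y)_+-x(\ell-y)\]
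each have mean at most $(q+1)\epsilon$.

Suppose that $\clip(\ell)-y=t>0$. Then $\ell-y\ge t$ and $1-y\ge t$. If $x\le2/3$ then $R_2\ge t/3$, and otherwise $R_1\ge t/3$. Similarly, if $y-\clip(\ell)=t>0$, then $R_2\geq t/3$ when $x\ge1/3$, and $R_1\ge t/3$ otherwise. Thus $|y-\clip(\ell)|\le3(R_1+R_2)$, and every equation holds to within $6J(q+1)\epsilon$. Now take $\epsilon$ small enough.
\end{proof}

\section{Computing in Equilibrium}\label{sec:computing}

An approximate solution may be wrong on a constant fraction of each table, so we store data in an error-correcting code. We need a code with exponentially long messages that can be tested, cleaned, and operated on by reading constantly many entries at a time.

\subsection{The code of minors}

Write a point of $\M^3$ as $\omega=(X,Y,Z)$. A \emph{direction} is an element of $\M^3$ that has the form $uv^{\top}$ in one argument, where $u,v\in\F^m$, and is zero in the other two. A \emph{random direction} in a given argument has $u,v$ uniform and independent. For a function $f$ on $\M^3$, let $T_Df(\omega)=f(\omega+D)$, and let $Q_D=(1-T_D)^2$. All these operators commute. Define
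\[C=\{c:\M^3\to\F\ :\ Q_Dc=0\text{ for all directions }D\}.\]
Thus, $C$ consists of the functions that are affine along every direction. We will see that it is the threefold tensor power of the span of the minors, which is the affine Grassmann code of Beelen, Ghorpade, and H{\o}holdt \cite{BGH}. For a constant $s$, we regard an element of $C^s$ as a function $\M^3\to\F^s$ and call it a \emph{codeword}. A \emph{word} is any table $\M^3\to\Delta(\F^s)$. To \emph{query} a word at a point is to draw a fresh sample from the distribution there.

Let $\rho(y)$ be the probability that the following test rejects the word $y$: choose a uniform $\omega$, one of the three arguments, and a random direction $D$ in it, and use three queries to check that $Q_Dy(\omega)=0$.

Let $\vec D=(D_1,D_2,D_3)$ consist of independent random directions, one in each argument, and let
\[L_{\vec D}=\prod_{i=1}^3(1-Q_{D_i})=\prod_{i=1}^3(2T_{D_i}-T_{D_i}^2).\]
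This operator fixes all codewords. Evaluating it at $\omega$ takes eight queries, at the points $\omega+\sum_i j_iD_i$ with $j_i\in\{1,2\}$. Define $\Cor y(\omega)$ by taking the distribution of $L_{\vec D}y(\omega)$, over $\vec D$ and the queries, and applying a fixed continuous map that turns any atom of mass at least $0.9$ into a point mass. Both $\rho$ and $\Cor$ are computed by acyclic systems, with extra matrix coordinates supplying the vectors $u,v$.

The next proof combines the commutation argument of Rubinfeld and Sudan \cite{RS} with repeated correction on an expander, in the spirit of \cite{DDHR}.

\begin{lemma}\label{lem:code}
There is a constant $K_0\geq 1$ such that, for every word $y$ and codeword $c$:
\begin{itemize}
\item[(a)] if $\dist(y,c)\le1/200$, then $\dist(\Cor y,c)\le\dist(y,c)/1000$;
\item[(b)] distinct codewords are at distance greater than $1/200$;
\item[(c)] $\rho(y)/3\le\dist(y,C^s)\le K_0\,\rho(y)$.
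\end{itemize}
\end{lemma}
\begin{proof}
For a real function $h$ on $\M^3$, let $Ah(\omega)=\E\,h(\omega+D_1+D_2+D_3)$. Each of the eight query points has the distribution used here. The additive character indexed by $(B_1,B_2,B_3)\in\M^3$ is an eigenfunction of $A$, with eigenvalue $\prod_i\Pr_v[B_iv=0]$. This is at most $1/p$ for a nontrivial character. If $0\le h\le1$, then $Ah$ therefore has variance at most $\E h/p^2$, and Chebyshev's inequality gives
\begin{equation}\label{eq:exp}
\E h\le 1/200\quad\Longrightarrow\quad\Pr[Ah>1/100]\le \E h/1000 .
\end{equation}

For (a), let $h(\omega)$ be the probability that a query to $y$ at $\omega$ differs from $c(\omega)$. Wherever $Ah\le1/100$, all eight queries are correct with probability at least $0.92$, so $\Cor y=c$ there. Now apply (\ref{eq:exp}). Part (b) follows from (a), since $\Cor$ fixes codewords.

The first inequality in (c) holds because each query point is uniform. For the second, let $f(\omega)$ be a most likely symbol of $y(\omega)$. Given the other two answers, only one answer at $\omega$ passes the test. So $\dist(y,f)\le\rho(y)$, and hence $\rho(f)\le4\rho(y)$. Let $\mu(f)$ be the maximum, over \emph{all} directions $D$, of $\Pr_\omega[Q_Df(\omega)\ne0]$. It suffices to prove that
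\begin{equation}\label{eq:two}
\mu(f)\le 27p^4\rho(f)\qquad\text{and}\qquad \dist(f,C^s)\le1400\,\mu(f).
\end{equation}

For the first bound, fix a direction $uv^\top$ in some argument. Choose $\omega,u',v'$ uniformly. For $W\in\F^{2\times2}$, let $\phi(W)=f(\omega+[u\ u']\,W\,[v\ v']^\top)$, where the matrix is added in that argument. Let $W_{ij}=(1,i)^\top(1,j)$. For $i,j\in\{1,2,3\}$, it corresponds to $(u+iu')(v+jv')^\top$, which is a random direction. By a union bound, except with probability $9p^4\cdot3\rho(f)$, the function $\phi$ is affine on every line parallel to one of these nine $W_{ij}$.

Suppose that this happens. The $W_{ij}$ with $i,j\in\{1,2\}$ form a basis, so each component of $\phi$ is a polynomial of degree at most $4<p$. At any point, its formal second derivative along $W_{ij}$ is a polynomial of degree at most $2$ in each of $i$ and $j$. This polynomial vanishes on $\{1,2,3\}^2$, and hence at $(0,0)$. So $\phi$ is affine along $W_{00}$, which gives $Q_{uv^\top}f(\omega)=0$.

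For the second bound, we may assume that $\mu=\mu(f)\le1/1400$. Let $f'(\omega)$ be a most frequent value of $L_{\vec D}f(\omega)$. Let $e_{\vec D}=f-L_{\vec D}f$ and $h(\omega)=\Pr_{\vec D}[e_{\vec D}(\omega)\ne0]$. Since
\[1-L_{\vec D}=Q_{D_1}+(1-Q_{D_1})Q_{D_2}+(1-Q_{D_1})(1-Q_{D_2})Q_{D_3},\]
we have $\E h\le(1+2+4)\mu\le1/200$. If $f'(\omega)\ne f(\omega)$ then $h(\omega)\ge1/2$, so $\dist(f,f')\le14\mu$.

Call $\omega$ \emph{good} if $Ah(\omega)\le1/100$. For independent $\vec D$ and $\vec D'$,
\[L_{\vec D}f-L_{\vec D'}f=L_{\vec D}\,e_{\vec D'}-L_{\vec D'}\,e_{\vec D}.\]
At a good point, each term on the right is nonzero with probability at most $0.08$. So two independent values of $L_{\vec D}f(\omega)$ agree with probability at least $0.84$, and therefore $\Pr[L_{\vec D}f(\omega)=f'(\omega)]\ge0.84$.

Fix a direction $D$, and let $h_D$ be the indicator of $Q_Df\ne0$. Suppose that $\omega$, $\omega+D$, and $\omega+2D$ are good, and that $Ah_D(\omega)\le1/100$. With probability at least $1-3(0.16)-0.08>0$, the function $L_{\vec D}f$ agrees with $f'$ at these three points and $L_{\vec D}Q_Df(\omega)=0$. As the operators commute, $Q_Df'(\omega)=0$. By (\ref{eq:exp}), it follows that $\mu(f')\le(3\cdot7+1)\mu/1000\le\mu/2$.

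Repeat the passage from $f$ to $f'$. Since the domain is finite, we reach a codeword, after moving a total distance of at most $28\mu$. This proves (\ref{eq:two}).
\end{proof}

\subsection{Enforceable maps}

\begin{definition}
A family of partial maps $\Phi$ from $C^s$ to $C^{s'}$ is \emph{enforceable} if, for every $\gamma>0$, there are a system with an input word and an output word, and a constant $\eta>0$, such that the following holds. In every $\eta$-solution whose input is within $\eta$ of some $c$ in the domain of $\Phi$, the output is within $\gamma$ of $\Phi(c)$.
\end{definition}

A predicate is treated as a map to the constant codewords $0$ and $1$. By averaging, we may also view its output as a number. Call $\Phi$ \emph{local} if $\Phi(c)(\omega)$ is a fixed function of $\chi(\omega),c(\pi_1\omega),\ldots,c(\pi_q\omega)$, where $\chi$ is efficient with a fixed finite range and the $\pi_j$ are efficient permutations. Efficiently computable codewords, fixed linear combinations, permutations of the arguments, and products $f(X)g(Y)$ are all given by local maps. A \emph{test} chooses a uniform point of some $\M^r$, makes constantly many queries at positions of the form allowed in S3, and applies a fixed predicate to the answers.

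\begin{lemma}\label{lem:closure}
\begin{itemize}
\item[(a)] The system for an enforceable map can be chosen to work for all inputs within $1/200$ of $c$.
\item[(b)] Enforceable maps are closed under composition, pairing, and definition by cases on an enforceable predicate. Each branch need be defined only in its own case.
\item[(c)] Local maps are enforceable.
\item[(d)] Suppose that, on some set of codewords, a test always accepts those satisfying a predicate and rejects the others with probability at least a positive constant. Then the predicate is enforceable on that set. In particular, equality is enforceable.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), first apply $\Cor$ a suitable constant number of times. For composition, choose the accuracy of the first system to match the tolerance of the second. Words are paired by taking product distributions and separated by taking marginals. For cases, mix the outputs of the two branches, with weights given by the predicate. For (c), apply the fixed function to independent queries; this is an equation of type S2. For (d), compute the rejection probability and apply a continuous threshold. The claim about equality follows from Lemma~\ref{lem:code}(b).
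\end{proof}

\subsection{Following a line}

So far we can perform only constantly many steps. The next lemma uses a cyclic equation to perform any number of them, with constants that do not depend on that number. The idea is due to Hirsch, Papadimitriou, and Vavasis \cite{HPV}, and was combined with codes by Rubinstein \cite{Rub16}. A word on an edge of the graph is pushed forward, a word slightly off an edge is pushed backward, and all other words are sent to the origin. What matters in our version is that a single step need only be enforceable, so the lemma can be applied to its own output.

\begin{lemma}\label{lem:line}
Suppose that, for each $x$ in some set of codewords, $\Gamma_x$ is a line graph on $C^s$ with origin $o_x$. Let $S_x(c)$ and $P_x(c)$ be the successor and predecessor of $c$, or $c$ itself if there is none. Suppose that $x\mapsto o_x$, $(x,c)\mapsto S_x(c)$, and $(x,c)\mapsto P_x(c)$ are enforceable, where $c$ ranges over all of $C^s$. Then, for every $\gamma_0>0$, there are a system and $\eta>0$ such that, in every $\eta$-solution with input within $\eta$ of such an $x$, the output is within $\gamma_0$ of an end of $\Gamma_x$. In particular, if the end is always unique, then it is an enforceable function of $x$.
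\end{lemma}
\begin{proof}
\emph{Labels.} Replace each nonisolated vertex $c$ by a path $(c,0)\to(c,1)\to(c,2)$, and each edge $c\to c'$ by $(c,2)\to(c',0)$. Viewing $0,1,2$ as constant codewords, we get a line graph $\Gamma$ on $C^{s+1}$ with origin $o=(o_x,0)$, in which all remaining vertices are isolated. Its successor and predecessor maps are enforceable by Lemma~\ref{lem:closure}. So is the predicate ``isolated'', and so, for each fixed integer $k$, is the map that moves $k$ steps (backward if $k<0$), stopping early if it runs out of edges.

The \emph{label} of a symbol in $\F^{s+1}$ is its last coordinate, read in $\{0,\ldots,p-1\}$ and reduced modulo $3$. Each edge of $\Gamma$ increases the label by $1$ modulo $3$, and each cycle has length at least $6$. We identify an edge with the segment of mixtures of its endpoints. Let $\delta(y)$ be the distance from a word $y$ to the union of these segments.

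\emph{The system.} Small constants $\beta$ and $\gamma$ will be chosen below. Introduce a word $y$ over $\F^{s+1}$, and compute the following for each $j\in\mathbb Z_3$:
\begin{itemize}
\item the average probability $a_j$ that $y$ gives to label $j$, and the weight $w_j=(a_j-\frac14)_+/\sum_{l}(a_l-\frac14)_+$;
\item a word $y_j$, obtained from $y$ by a continuous pointwise map that conditions on label $j$ wherever this label has probability at least $1/10$;
\item words $y_j^k$ for $|k|\le4$, and a number $\iota_j$, obtained by applying systems for ``move $k$ steps'' and ``isolated'' to the input and $y_j$.
\end{itemize}
Also compute a word $\hat o$ within $\gamma$ of $o$. By Lemma~\ref{lem:closure}(a), we can arrange that, for small $\eta$,
\begin{equation}\label{eq:sub}
\begin{gathered}
\text{if $y_j$ is within $1/400$ of a codeword, then $y_j^k$ and $\iota_j$}\\
\text{are within $\gamma$ of the correct values for that codeword.}
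\end{gathered}
\end{equation}
Define the \emph{defect} $b$ to be the smaller of $1$ and
\[\min_{j\in\mathbb Z_3,\ k=\pm1}\Big[\rho(y_j)+\iota_j+\dist\big(y,\ a_jy_j+(1-a_j)y_j^{k}\big)\Big].\]
Let $d=3$ for $b\le\beta$ and $d=-3$ for $b\ge2\beta$. Let $\lambda=0$ for $b\le2\beta$ and $\lambda=1$ for $b\ge3\beta$. Interpolate both linearly. The equation for $y$ is
\begin{equation}\label{eq:y}
y=(1-\lambda)\sum_{j}w_j\sum_{k=-4}^4\big(1-|w_{j+1}-w_{j-1}+d-k|\big)_+\,y_j^k\ +\ \lambda\hat o .
\end{equation}
The right-hand side is a convex combination. In the analysis, we regard $a_j,w_j,y_j,b,d,\lambda$ as exact functions of $y$ and of the outputs $y_j^k,\iota_j$. By uniform continuity, for small $\eta$, statement (\ref{eq:sub}) still holds and the two sides of (\ref{eq:y}) are within $\gamma$.

\emph{The defect measures distance.} Suppose that $y$ is at distance $\delta\le1/4000$ from a point of an edge, and that $a_j\ge1/4$. Then one endpoint $c$ has label $j$ and weight at least $1/5$ in that point. At an $\omega$ where the two words are at distance $\delta_\omega\le1/10$, label $j$ has probability at least $1/10$ under $y$, and the symbols with label $j$ other than $c(\omega)$ have mass at most $\delta_\omega$. So $y_j(\omega)$ is within $10\delta_\omega$ of $c(\omega)$. This bound is trivial at the other $\omega$, and therefore
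\begin{equation}\label{eq:cond}
\dist(y_j,c)\le10\delta\le1/400 .
\end{equation}

We claim that, for $\gamma<1/2$ and a constant $K\geq1$ that depends only on $K_0$,
\begin{equation}\label{eq:defect}
b\le K(\delta(y)+\gamma)\qquad\text{and}\qquad\delta(y)\le K(b+\gamma).
\end{equation}
For the first inequality, we may assume that $\delta=\delta(y)\le1/4000$. Let $j$ be the label of the heavier endpoint in a nearest point, and let $k=\pm1$ lead to the other endpoint. The weight of the heavier endpoint is within $\delta$ of $a_j$. By (\ref{eq:sub}) and (\ref{eq:cond}), the three terms defining $b$ are at most $30\delta$, $\gamma$, and $12\delta+\gamma$.

For the second, we may assume that $K_0b\le1/400$. Let $j,k$ attain the minimum. By Lemma~\ref{lem:code}(c), $y_j$ is within $K_0b$ of a codeword $c$. Since $\iota_j\le b$, the vertex $c$ is not isolated. Also, $y_j^k$ is within $\gamma$ of $c$ or of a neighbor of $c$. Hence $\delta(y)\le b+K_0b+\gamma$.

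\emph{Approximate solutions.} Set $\beta=1/(16000K)$ and $\gamma=\beta/(4K)$. By (\ref{eq:defect}),
\begin{equation}\label{eq:small}
\delta(y)\le2\gamma\quad\Longrightarrow\quad b<\beta .
\end{equation}
If $b\ge3\beta$, then $y$ is within $2\gamma$ of $o$, contradicting (\ref{eq:small}). So $b<3\beta$, and by (\ref{eq:defect}), $y$ is within $1/4000$ of some edge $c\to c'$.

For an integer $k$, let $\xi(k)$ be the result of moving $k$ steps from $c$, and extend $\xi$ to the reals by linear interpolation. Let $j$ be the label of $c$, and let $t=w_{j+1}$. Then $w_j=1-t$ and $w_{j-1}=0$. By (\ref{eq:sub}) and (\ref{eq:cond}), $y_j^k$ is within $\gamma$ of $\xi(k)$ if $w_j>0$, and $y_{j+1}^k$ is within $\gamma$ of $\xi(k+1)$ if $w_{j+1}>0$. The corresponding inner sums in (\ref{eq:y}) interpolate at $t+d$ and $t-1+d$, respectively. So each inner sum of positive weight is within $\gamma$ of $\xi(t+d)$, and $y$ is within $2\gamma$ of
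\[y^*=(1-\lambda)\,\xi(t+d)+\lambda o .\]

Some vertex $v$ has weight at least $1/3$ in $y^*$. If $v\notin\{c,c'\}$, then it differs everywhere from an endpoint with another label, and on more than $1/200$ of the points from an endpoint with the same label. Then $y^*$ would be at distance more than $1/600>1/4000+2\gamma$ from the edge. Hence $v\in\{c,c'\}$. There are two cases.

If $b\le2\beta$, then $\lambda=0$ and $\delta(y)\le2\gamma$. By (\ref{eq:small}), $d=3$, so $v$ is $\xi(3)$ or $\xi(4)$. Since cycles have length at least $6$, this is possible only if $c'$ has no successor.

If $b>2\beta$, then $d=-3$, so $v$ is $\xi(-3)$, $\xi(-2)$, or $o$. In each case, $c$ has no predecessor. Moreover, $c\ne o$, since otherwise $y^*=o$, contradicting (\ref{eq:small}).

Thus, the edge is incident to an end of $\Gamma$. Both of its endpoints are then copies of the same end of $\Gamma_x$. Dropping the last coordinate of $y$ leaves a word within $1/4000$ of that end, and constantly many applications of $\Cor$ bring it within $\gamma_0$.
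\end{proof}

\subsection{Operations on exponentially long vectors}

We now put data into the code. The real analogue of the next lemma is classical in the calculus of variations \cite{Ball}. The empty minor is $1$.

\begin{lemma}\label{lem:minors}
A function of $X$ alone is in $C$ iff it is a linear combination of the minors $\det X_{I,J}$, where $|I|=|J|$. Hence $C$ is spanned by the products of a minor of $X$, a minor of $Y$, and a minor of $Z$.
\end{lemma}
\begin{proof}
A minor is affine along every matrix of rank one. Conversely, a function $f$ with this property is affine in each entry, so it is a multilinear polynomial. Directions supported on two entries of a row or column show that no monomial uses a row or column twice. So each monomial is a matching between a set $I$ of rows and a set $J$ of columns. The direction with ones on $\{i,k\}\times\{j,l\}$ gives $\partial_{ij}\partial_{kl}f+\partial_{il}\partial_{kj}f=0$. Thus, exchanging two partners in a matching negates its coefficient, and the monomials for $(I,J)$ sum to a multiple of $\det X_{I,J}$. The last claim follows by applying this to each argument.
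\end{proof}

The minors are linearly independent, having disjoint sets of monomials. Let $\ket I=\det X_{I,I}$ for $I\subseteq\{1,\ldots,m\}$, and let $V\subseteq C$ be the span of these \emph{principal} minors. We identify $I$ with an $m$-bit integer whose first bit is the least significant. So an element of $V$ is a \emph{vector} in $\F^{2^m}$, whose entries are its coefficients. The indicator vector of a subcube is an efficiently computable codeword, because
\[\det\big(\mathrm{diag}(\alpha)+\mathrm{diag}(\beta)X\big)=\sum_I\ \prod_{t\notin I}\alpha_t\prod_{t\in I}\beta_t\ \ket I .\]
We also use the \emph{clock values} $\kappa_t=Z_{tt}\in C$, for $1\le t\le m$.

\begin{lemma}\label{lem:tests}
Membership in $V$ and membership in $\{\kappa_1,\ldots,\kappa_m\}$ are enforceable predicates on $C$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:closure}(d) to a sequence of tests, each analyzed on the codewords that satisfy the earlier ones. Recall that a nonzero codeword is nonzero on a constant fraction of the points.

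First, compare $c$ with its translate by a uniform element in the last two arguments. If $c$ depends on these arguments, then the translations that fix it form a proper subgroup, so the difference is a nonzero codeword with probability at least $1/2$. Next, compare $c(X)$ with $c(\Lambda X\Lambda)$, where $\Lambda$ is diagonal with independent entries $\pm1$, each value having probability at least $1/3$. (Such signs can be read off uniform field elements.) Conjugation multiplies $\det X_{I,J}$ by the product of the signs in $I\triangle J$. So the difference is always zero if $c\in V$, and is a nonzero codeword with probability at least $1/3$ otherwise.

For clock values, exchange $X$ and $Z$, and check that $c\in V$ and $c\neq0$. Then test $c(X+Y)=c(X)+c(Y)$. The difference of the two sides is a codeword, which vanishes iff $c=\sum_t\alpha_tX_{tt}$ for some $\alpha$. Finally, test $c(Z+X*Y)-c(Z)=c(X)c(Y)$, where $*$ is the entrywise product of matrices. The difference is now a bilinear form in $X$ and $Y$, hence a codeword. It vanishes iff $\alpha_t^2=\alpha_t$ and $\alpha_t\alpha_{t'}=0$ for all $t\ne t'$.
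\end{proof}

We next describe local operators that act on the bits of $I$. Let $\sigma$ conjugate the argument by a cyclic permutation matrix, so that it adds $1$ modulo $m$ to every row and column index. Let $R$ and $R'$ double the first row and the first column of the argument, respectively. Let $e_1$ be the first unit vector. Let $u_X$ and $v_X^\top$ be the first column and row of $X$, each with its first entry replaced by $0$. Define
\begin{gather*}
O_{00}=(2-R)(2-R'),\qquad O_{10}f(X)=f(X+e_1e_1^\top)-f(X),\\
Nf(X)=(X_{11}+1)f(X)-f(X+u_Xv_X^\top),\qquad O_{01}=NO_{00},\qquad O_{11}=NO_{10}.
\end{gather*}
All of these are local. In particular, $X\mapsto X+u_Xv_X^\top$ is an efficient permutation, since it leaves the first row and column unchanged.

The operator $O_{00}$ kills $\det X_{I,J}$ if $1\in I\cup J$, and fixes it otherwise. The operator $O_{10}$ removes $1$ from $I$ and $J$ if $1\in I\cap J$, and kills the minor otherwise. If $1\notin I\cup J$, then $N$ adds $1$ to both sets, by the identities
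\[\det(B+uv^\top)=\det B+v^\top\mathrm{adj}(B)u,\qquad \det\begin{pmatrix}x&v^\top\\u&B\end{pmatrix}=x\det B-v^\top\mathrm{adj}(B)u .\]
So each $O_{ab}$ preserves the span of the minors. On $V$, it changes the first bit from $a$ to $b$, and kills the basis vectors whose first bit is not $a$.

A superscript indicates the argument on which an operator acts. Call an operator on $C$ \emph{elementary} if it is a fixed linear combination of products of the operators $\sigma^{\pm1}$ and $O_{ab}$, acting on $X$ and $Y$. On products of principal minors of $X$ and $Y$, every linear map on the pair of first bits is realized by an elementary operator.

To process all $m$ bits, we iterate. As in the Feynman--Kitaev construction \cite{KSV}, we attach a clock value to each step and add up the steps, so that one linear equation checks the whole history.

\begin{lemma}\label{lem:iterate}
If $U$ is elementary, then $\psi\mapsto U^m\psi$ is enforceable on the codewords $\psi\in C$ that do not depend on $Z$.
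\end{lemma}
\begin{proof}
Let $\Pi f(X,Y,Z)=\frac12\big(f(X,Y,Z)-f(X,Y,-Z)\big)$, and let $\tau=(\sigma^Z)^{-1}O^Z_{00}\Pi$. Then $\tau\kappa_1=0$, and $\tau\kappa_t=\kappa_{t-1}$ for $t>1$. Also $\tau^m=0$ on $C$: the empty minor of $Z$ is killed by $\Pi$, and any other minor is either killed or has all its indices lowered by one. Since $\tau$ and $U$ act on different arguments, they commute, so $\tau U$ is nilpotent. Hence the equation
\begin{equation}\label{eq:history}
H=\kappa_t\psi+\tau UH
\end{equation}
has exactly one solution in $C$, namely $H_t=\sum_{j=0}^{t-1}\kappa_{t-j}\,U^j\psi$.

Consider the line graph $(\kappa_1,H_1)\to\cdots\to(\kappa_m,H_m)$ on $C^2$, with all other vertices isolated. Membership in this line is enforceable, by Lemma~\ref{lem:tests} and an equality test for (\ref{eq:history}). The cases $t=1$ and $t=m$ are recognized by equality tests. The origin $(\kappa_1,\kappa_1\psi)$ is a local function of $\psi$. The two steps are local as well:
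\[(\kappa_{t+1},H_{t+1})=(\sigma^Z\kappa_t,\ \sigma^ZH_t+O_{11}^ZUH_t),\qquad(\kappa_{t-1},H_{t-1})=(\tau\kappa_t,\ \tau H_t).\]
By Lemma~\ref{lem:line}, $\psi\mapsto H_m$ is enforceable. Finally, $U^m\psi=UO_{10}^ZH_m$.
\end{proof}

\begin{lemma}\label{lem:vector}
The following are enforceable on vectors in $V$: applying a fixed function $\F^q\to\F$ entrywise to $q$ vectors, and shifting a vector cyclically by one position in either direction.
\end{lemma}
\begin{proof}
Let $B$ act on the first bits of $X$ and $Y$ by sending $(a,a)$ to $(a,0)$ and killing $(a,b)$ for $a\ne b$. Let $U=(\sigma^X\sigma^Y)^{-1}B$. In $m$ steps, $U$ processes each pair of bits once and returns it to its place. Since the empty minor is $1$, $U^m(f(X)g(Y))$ is the entrywise product $f\circ g$ of the vectors $f$ and $g$. Sums and the all-ones vector are local, and every function $\F^q\to\F$ is a polynomial. This proves the first claim.

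For the shift, use the first bit of $Y$ as a carry. Let $B$ send $(a,b)$ to $(a\oplus b,\ a\wedge b)$, and let $U=(\sigma^X)^{-1}B$. Applying $U^m$ to $f(X)Y_{11}$ adds $1$ modulo $2^m$ to each index, and $O_{00}^Y+O_{10}^Y$ then erases the carry. To subtract $1$, use $(a\oplus b,\ \neg a\wedge b)$ instead.
\end{proof}

\subsection{Exponential-time computation}

Let $\ell=2^{m/2}$. View a vector as an $\ell\times\ell$ array, with rows and columns numbered from $0$ and the low bits giving the column. The indicator of a row or a column is a subcube, and transposition is the local map $\sigma^{m/2}$. A cyclic shift, followed by erasing the column that wrapped around, moves the array left or right and fills in zeros. By transposing, we can move it up or down. So all four moves are enforceable.

For a binary string $v$ of length less than $\ell$, let $\langle v\rangle$ be the array that has $v$ at the start of row $0$, with bit $b$ written as $b+1$, and zeros elsewhere.

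\begin{lemma}\label{lem:tm}
For a fixed deterministic one-tape Turing machine $\mathsf A$, the map $\langle v\rangle\mapsto\langle\mathsf A(v)\rangle$ is enforceable on those $v$ for which the input length and the running time are less than $\ell-1$.
\end{lemma}
\begin{proof}
Encode the contents of a tape cell, including the state if the head is there, by an element of $\F^s$, with blank encoded by $0$. We take the tape to be one-way infinite and halting configurations to repeat. Each cell is then updated by a fixed function of itself and its two neighbors. By Lemma~\ref{lem:vector}, the map $\mathrm{Step}:V^s\to V^s$ that applies this rule to every row is enforceable. So is the map from $\langle v\rangle$ to the array $x\in V^s$ that has the initial configuration in row $0$ and zeros elsewhere.

For $0\le t<\ell$, let $K_t\in V$ be the indicator of rows $0,\ldots,t$. A vector $K$ is one of the $K_t$ iff its entries are $0$ or $1$, its row $0$ is all ones, horizontally adjacent entries are equal, and each $1$ outside row $0$ has a $1$ above it. These conditions are enforceable, by Lemma~\ref{lem:vector} and equality tests. By induction on the rows, the equation
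\[T=K_t\circ\big(x+\mathrm{Down}(\mathrm{Step}(T))\big)\]
has exactly one solution $T_t\in V^s$. It holds the configurations at times $0,\ldots,t$, followed by rows of zeros.

So membership in the line $(K_0,T_0)\to\cdots\to(K_{\ell-1},T_{\ell-1})$ is enforceable on $C^{s+1}$, where we first use Lemma~\ref{lem:tests} to check that all components are in $V$. The origin is $(K_0,x)$, the two extreme cases are recognized by equality tests, and the steps are
\begin{align*}
K_{t+1}&=K_0+\mathrm{Down}(K_t), & T_{t+1}&=K_{t+1}\circ\big(x+\mathrm{Down}(\mathrm{Step}(T_t))\big),\\
K_{t-1}&=\mathrm{Up}(K_t), & T_{t-1}&=K_{t-1}\circ T_t .
\end{align*}
By Lemma~\ref{lem:line}, $T_{\ell-1}$ is enforceable. Keep only its last row, and discard the head. A cyclic shift of the transposed array moves entry $(\ell-1,j)$ to $(0,j+1)$ for $j<\ell-1$, and a move to the left then gives $\langle\mathsf A(v)\rangle$.
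\end{proof}

A third application of Lemma~\ref{lem:line} gives our main technical result.

\begin{theorem}\label{thm:force}
Fix $\gamma>0$ and an exponential $\PPAD$ problem whose answers for $1^n$ all have length $L_n\geq1$, where $L_n$ is computable in binary in time $\mathrm{poly}(n)$. There are a transparent signal game, a constant $\epsilon>0$, and a PPT algorithm $\mathrm{Ask}$ that maps $(1^n,i)$ to a signal of player 1, with the following property. For every $n$ and every $\epsilon$-NE of $G_n$, there is an answer $w$ for $1^n$ such that, for uniform $i\in\{0,\ldots,L_n-1\}$,
\[\Pr[\text{player 1's action on signal }\mathrm{Ask}(1^n,i)\text{ differs from }w_i]\le\gamma .\]
\end{theorem}
\begin{proof}
Pad the vertices of $E_{1^n}$ with zeros to length $2^{k(n)}$, for a strictly increasing polynomial $k$, and make all other strings of that length isolated. A machine can then recover $n$ from the length of a vertex. So fixed one-tape machines compute the successor, the predecessor, and $g(1^n,\cdot)$ in time $2^{\mathrm{poly}(n)}$. Choose an even-valued polynomial $m(n)$ such that $\ell-1$ exceeds all these running times and lengths.

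Transfer the graph to $C$ by $v\mapsto\langle v\rangle$, leaving all other codewords isolated. The predicate ``$c=\langle v\rangle$ for some $v$ of length $2^{k(n)}$'' is enforceable: it says that $c\in V$, and that its entries are in $\{1,2\}$ on a given subcube and are $0$ elsewhere. The origin is the indicator of that subcube. By Lemmas~\ref{lem:tm} and~\ref{lem:line}, there is a system $\Sys_0$ without inputs whose output, in every sufficiently accurate solution, is as close as we wish to $\langle w\rangle$ for some answer $w$.

If $i$ is made part of the parameter, then $\langle w\rangle\mapsto w_i$ is enforceable, since $w_i=1$ iff $\langle w\rangle\circ\ket i=2\ket i$. Let $\Sys_1$ compute this bit, as a number, to accuracy $\gamma/16$, with tolerance $\eta_1$. Choose $\Sys_0$ to have accuracy $\eta_1/2$.

We run all the copies of $\Sys_1$ at once. Identify $J\in\M$ with an integer less than $|\M|$, and let $i(J)=J\bmod L_n$. Give each variable of $\Sys_1$ a new first coordinate $J$, and use $i(J)$ in the parameter for that slice. The equations still have forms S1--S4. Use S3 to set the input of every slice equal to the output of $\Sys_0$. Let $y_1(J)$ be the output of slice $J$.

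Consider an $\eta$-solution of the combined system. If $\eta$ is small enough, then by Markov's inequality all but a $\gamma/16$ fraction of the slices are $\eta_1$-solutions with input within $\eta_1$ of the same $\langle w\rangle$. Therefore $\E_J|y_1(J)-w_{i(J)}|\le\gamma/8$. Apply Lemma~\ref{lem:game}, taking also $\eta\le\gamma/8$. In any $\epsilon$-NE of the resulting game, for uniform $\omega$, player 1's action on signal $(1,\omega)$ differs from $w_{i(\omega_1)}$ with probability at most $\gamma/4$.

The algorithm $\mathrm{Ask}$ outputs $(1,\omega)$ with $\omega_1=i+L_nt$. Here $t$ is uniform below the largest power of two that is at most $|\M|/L_n$. The rest of $\omega$, read as an integer, is uniform below the largest power of two that is at most $|\M|^{r^*-1}$. For uniform $i$, no $\omega$ gets more than four times its uniform probability. So the error probability is at most $\gamma$.
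\end{proof}

\section{Application: The Existence of Computational Nash Equilibria}\label{sec:main}

We apply Theorem~\ref{thm:force} to a problem that contains all the others.

\begin{theorem}\label{thm:main}
There are a transparent signal game $\G^*$ and a constant $\epsilon^*>0$ such that the following are equivalent:
\begin{itemize}
\item[(a)] $\G^*$ has a computational $\epsilon^*$-NE;
\item[(b)] every computational game has a computational NE;
\item[(c)] exponential $\PPAD$ collapses to $\BPP$.
\end{itemize}
\end{theorem}
\begin{proof}
Parse each $s\in\{0,1\}^n$ as a description of two machines $\mathsf A,\mathsf B$ and a string $z$, followed by padding, using defaults if $s$ is malformed. Let $E_s$ be the output of $\mathsf A(z)$ if it halts within $2^n$ steps with an End-of-Line instance, and a fixed trivial instance otherwise. By F1, there is a single instance, computable in time $2^{O(n)}$, from any end of which we can compute an end $v_s$ of every $E_s$. Run $\mathsf B(z,v_s)$ for $2^n$ steps, and record its output, padded with blanks, in a block of $2^{n+1}$ bits. Let $W$ be the concatenation of the blocks, and take $\mathrm{Enc}(W)$, as in F3, to be the answer. This defines an exponential $\PPAD$ problem on the inputs $1^n$. Let $\G^*$ and $\epsilon$ be given by Theorem~\ref{thm:force} with $\gamma=1/2000$, and let $\epsilon^*=\epsilon/2$.

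Clearly (b) implies (a). To see that (a) implies (c), let $(M_1,M_2)$ be a computational $\epsilon^*$-NE. Applying the equilibrium condition to the deviations of Lemma~\ref{lem:br}, with $\eta=\epsilon/4$, shows that this profile is an $\epsilon$-NE of $G_n^*$ for all large $n$. For each such $n$, fix an answer $\mathrm{Enc}(W_n)$ as in Theorem~\ref{thm:force}.

Form a random string whose $i$th bit is the action of $M_1$ on $\mathrm{Ask}(1^n,i)$, sampled when it is first needed. By Markov's inequality, with probability at least $0.95$ this string is within $1/100$ of $\mathrm{Enc}(W_n)$. So the decoder of F3 computes any given bit of $W_n$ in time $\mathrm{poly}(n)$, with probability at least $0.95\cdot\frac23>0.6$. Repetition reduces the error.

Now take any exponential $\PPAD$ problem, computed by machines $\mathsf A$ and $\mathsf B$. If $n$ is a large enough polynomial in $|z|$, then the block of $W_n$ indexed by $(\mathsf A,\mathsf B,z)$ holds an answer for $z$. We have just shown that its bits can be computed in $\BPP$.

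To see that (c) implies (b), let $\G$ be a computational game. The tree of $G_n$ can be written down in time $2^{\mathrm{poly}(n)}$. Let $q(n)$ be a polynomial such that the number of moves in a play, the number of actions at a move, and the absolute values of the utilities are all at most $2^{q(n)}$. Let $r=3q(n)+n$. By F2, the following is an exponential $\PPAD$ problem. Find a $2^{-n}$-NE of $G_n$ in behavior strategies, and round its probabilities to multiples of $2^{-r}$. Then output an array, with entries of fixed length, that lists the action to take for each player, each information-set label, and each $r$-bit random string.

By (c), there is one such array for each $n$ whose entries can be computed in polynomial time with error probability at most $2^{-r}$. Let every player play by looking up this array with fresh random bits. At each move, her distribution is within $O(2^{q(n)-r})$ of the unrounded one. So replacing the unrounded strategies by these machines changes expected utilities by $O(2^{-n})$, whether or not some player deviates. The machines thus form an $O(2^{-n})$-NE of $G_n$, even against unrestricted deviations.
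\end{proof}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(a)] If $\BPP\ne\EXP$, then $\G^*$ has no computational $\epsilon^*$-NE.
\item[(b)] If some computational game has no computational NE, then $\BPP\ne\NEXP$.
\item[(c)] Suppose that some language in $\EXP$ has circuit complexity exceeding every polynomial at all sufficiently large lengths. Then, for every PPT profile in $\G^*$, there are PPT deviations for the two players such that, for \emph{every} sufficiently large $n$, one of them gains more than $\epsilon^*$.
\end{itemize}
\end{corollary}
\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:sandwich}. For (c), take the deviations of Lemma~\ref{lem:br} with $\eta=\epsilon/4$. If neither gains more than $\epsilon^*$ in $G^*_n$, then the profile is an $\epsilon$-NE of $G_n^*$, and the algorithm above computes the bits of $W_n$. For a suitable constant $\delta>0$, these bits include the truth table of the language at length $\lfloor n^\delta\rfloor$. Reducing the error and fixing the random bits gives a circuit of size $\mathrm{poly}(n)$ for that length. This can happen for only finitely many $n$.
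\end{proof}

These deviations take a fixed polynomial amount of time, plus a constant number of runs of the opponent's machine. So the failure persists if strategies and deviations are both limited to time $O(n^c)$, for any large enough fixed $c$.

The games of HPS have no moves by nature. We can dispense with such moves by adding two players.

\begin{proposition}
There is a four-player computational game without moves by nature that has a computational NE iff exponential $\PPAD$ collapses to $\BPP$.
\end{proposition}
\begin{proof}
Suppose that nature has $K_n$ moves in $G_n^*$, and let $T$ be a polynomial with $2^{T}\ge2^nK_n$. Players 3 and 4 play $T$ rounds of matching pennies, observing each outcome $s_t\in\{\pm1\}$ when its round is over. Writing $S_t=s_1+\cdots+s_t$, their utilities are $S_T/T$ and $-S_T/T$. The string of outcomes, read as an integer modulo $K_n$, serves as nature's move. Players 1 and 2 see only their signals and play $G_n^*$. The ``if'' direction follows from Theorem~\ref{thm:main}.

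Conversely, fix a computational NE. Let $\tau\le T$ be a stopping time computed by a PPT machine from the outcomes. Either of players 3 and 4 can follow her strategy through round $\tau$ and play uniformly thereafter, which changes $\E S_T$ to $\E S_\tau$. Since neither gains, $|\E S_\tau-\E S_T|$ is negligible. Taking $\tau=0$ shows that $|\E S_T|$ is negligible, and hence so is $|\E S_\tau|$.

Consider a PPT predictor that reads $t-1$ outcomes, for a $t$ of its choice, and guesses that $s_t=g$. Let $\tau=t$ if $g=1$, and $\tau=t-1$ otherwise. Then $gs_t=2S_\tau-S_{t-1}-S_t$, and all three indices are stopping times. So the predictor has negligible advantage. By Yao's theorem that unpredictable ensembles are pseudorandom \cite[Section 3.3.5]{Gol}, the outcomes are computationally indistinguishable from uniform. Hence any two PPT strategies for players 1 and 2 give the same expected utilities as in $\G^*$, up to a negligible error. The equilibrium strategies of players 1 and 2 thus form a computational NE of $\G^*$, and Theorem~\ref{thm:main} gives the collapse.
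\end{proof}

\section{Conclusion}

Nash's theorem for polynomial-time players is equivalent to a collapse of complexity classes that implies $\EXP=\BPP$, and a single game with two actions per player captures the whole question. In that game, beliefs and approximate best responses are easy to compute. What efficient players cannot do is make their strategies consistent with one another. Hence, unless the collapse occurs, no notion of representation for which equilibria of a finite game carry over to the computational game, as they do for that of HPS, can cover all games with finitely many states and actions.

Several questions remain. Our constant $\epsilon^*$ is tiny relative to the payoffs, and we do not know how large it can be made. We also do not know whether the collapse of exponential $\PPAD$ already follows from $\EXP=\BPP$. Finally, it would be interesting to characterize the signal structures for which approximate computational equilibria exist for all payoffs.

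\end{document}
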